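\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\SS{\mathbb S}
\def\sclr#1#2{\langle #1,#2\rangle}
\def\close#1{\overline{#1}}
\def\dd{\,\mathrm d}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem-sum}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Exit time from a piecewise analytic cone]{On the exit time from a piecewise analytic cone for Brownian motion with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tail of the exit time of Brownian motion with arbitrary drift from a piecewise analytic Lipschitz cone, convex or not, in any dimension. Once its exponential factor is removed, the tail is always regularly varying. For real-analytic cones, for curvilinear polyhedral cones, and for all cones of our class in dimension at most four, it is equivalent to a power of $t$ times finitely many powers of iterated logarithms. Every such product of logarithms occurs. Examples show that none of the three assumptions behind this formula can be dropped.
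\end{abstract}

\maketitle

\section{Introduction}

Let $B_t$ be a Brownian motion in $\RR^d$, $d\geq2$, with identity covariance and drift $a$. Given a proper domain $\Theta$ of the sphere $\SS^{d-1}$, put
\[
C=\{r\theta:r>0,\ \theta\in\Theta\},\qquad \tau_C=\inf\{t>0:B_t\notin C\}.
\]
Our subject is the behavior of $\PP_x[\tau_C>t]$ for $x\in C$ and large $t$.

Without drift, this probability decays like a power of $t$ determined by the first Dirichlet eigenvalue of $\Theta$; see DeBlassie \cite{DB87} and Ba\~nuelos and Smits \cite{BaSm97}. With a drift, the Weyl chamber of type $A$ was treated by Biane, Bougerol and O'Connell \cite{BBO05} (interior drift) and by Pucha{\l}a and Rolski \cite{PuRo08} (any drift).

The closest work is that of Garbit and Raschel \cite{GaRa14}. They obtained asymptotics of the form
\begin{equation}\label{eq:GR}
\PP_x[\tau_C>t]=\kappa h(x)t^{-\alpha}e^{-\gamma t}(1+o(1)),\qquad \gamma=\tfrac12 d(a,C)^2,
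\end{equation}
in six regimes, defined through the polar cone $C^\sharp=\{z:\sclr zy\leq0\text{ for all }y\in C\}$:
\begin{enumerate}[label=\Alph*.]
\item $a$ is interior to $C^\sharp$;
\item $a=0$;
\item $a\in C$;
\item $a\in\partial C\setminus\{0\}$;
\item $a\notin\close C\cup C^\sharp$;
\item $a\in\partial C^\sharp\setminus\{0\}$.
\end{enumerate}
Their results in cases A--C cover all piecewise smooth cones. In cases D--F they require $\partial\Theta$ to be real-analytic, which excludes corners. In case E they also require the set of nearest points
\[
\Pi(a)=\{y\in\close C:|a-y|=d(a,C)\}
\]
to be finite. In case F they require $d\leq3$ and finitely many contacts between $\partial\Theta$ and $a^\perp$. The other situations are left open. For random walks with drift, see Duraj \cite{Du14} and, for a boundary drift in the quadrant, Nguyen and Wachtel \cite{NgWa26}.

In this article we remove the restrictions on the dimension, the nearest points and the contacts, and we allow curved edges and corners. Formula \eqref{eq:GR} then has to be corrected by iterated logarithms, for the following reason. The order of vanishing of the heat kernel varies along a curved edge. The contribution of the edge is therefore a second Laplace integral, with large parameter $\log t$. This integral may concentrate on a smaller face, where the same thing happens with $\log\log t$, and so on. We prove that the cascade stops.

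We start from the integral formula of \cite{GaRa14}. Reducing a Laplace integral to monomials is a classical method \cite[Chapter 7]{AGV}, and variable exponents along a single edge are familiar in elliptic theory \cite{CoDa93}. Harmonic functions were studied in planar semianalytic domains by Kaiser \cite{Ka09}, and near one conical point by Kriventsov and Li \cite{KrLi23}. Here we need a description of the harmonic function that is uniform across all faces (Proposition \ref{prop:weight}), and a Laplace method for variable exponents (Proposition \ref{prop:laplace}).

\section{Assumptions and statements of results}

\subsection{Assumptions on the cone}
The first two assumptions define a piecewise analytic Lipschitz cone.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} Near each point of $\partial C\setminus\{0\}$, in suitable orthonormal coordinates, $C$ is the region above the graph of a Lipschitz function.
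\item\label{H2} The set $\Theta$ is semianalytic: near each point of the sphere, it is described by a finite Boolean combination of real-analytic inequalities.
\end{enumerate}
Let $y_n\in\partial C$ converge to a non-zero point and let $s_n\downarrow0$. Suppose that the sets $(C-y_n)/s_n$ converge, in the sense that the graphs given by \ref{H1} converge locally uniformly. If the limit is invariant under dilations, we call it a \emph{limit cone} of $C$. A \emph{wedge} is a rotated copy of the product of $\RR^{d-2}$ and a planar sector; half-spaces are wedges.
\begin{enumerate}[label=(H\arabic*),start=3]
\item\label{H3} There are finitely many cones $\Gamma_i$ and a compact set $\mathcal A\subset GL_d(\RR)$ such that every limit cone is either a wedge or of the form $A\Gamma_i$ with $A\in\mathcal A$.
\end{enumerate}
We call $C$ \emph{curvilinear polyhedral} if, near each non-zero boundary point, some $C^1$ diffeomorphism maps $\partial C$ into a finite union of hyperplanes. This covers real-analytic cones, their transversal intersections, and polyhedral cones.

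\begin{proposition}\label{prop:H3}
Under \ref{H1} and \ref{H2}, assumption \ref{H3} holds if $C$ is curvilinear polyhedral, and also whenever $d\leq4$.
\end{proposition}

\subsection{Main results}
Write $\log_{[k]}$ for the $k$-th iterate of the logarithm. The next statement collects Theorems \ref{thm:main} and \ref{thm:all}--\ref{thm:noH12}.

\begin{theorem-sum}
Let $C$ satisfy \ref{H1} and \ref{H2}, and let $a\in\RR^d$ be arbitrary.
\begin{enumerate}[label={\rm(\roman*)}]
\item The function $e^{\gamma t}\PP_x[\tau_C>t]$ is regularly varying, with an index $-\alpha$ that does not depend on $x$.
\item Under \ref{H3}, there are $\kappa>0$, a positive function $h$ and finitely many real numbers $\beta_1,\dots,\beta_m$ such that, for all $x\in C$,
\begin{equation}\label{eq:main}
\PP_x[\tau_C>t]=\kappa h(x)\,t^{-\alpha}\prod_{k=1}^m(\log_{[k]}t)^{\beta_k}\,e^{-\gamma t}(1+o(1)).
\end{equation}
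\item Every finite sequence $(\beta_k)$ occurs for some curvilinear polyhedral cone. Formula \eqref{eq:main} can fail if any one of \ref{H1}, \ref{H2}, \ref{H3} does not hold.
\end{enumerate}
\end{theorem-sum}

The function $h$ is an average over $\Pi(a)$ of the functions \eqref{eq:hy} below. The exponents are explicit for real-analytic cones (Theorem \ref{thm:smooth}). In general they come out of a finite recursion, and we have no closed formula for them.

One question is left open. Without \ref{H3}, we prove that the dependence on $x$ factors out when $\Pi(a)$ is a single point, hence in every case except E. We do not know whether it does when \ref{H3} fails and $\Pi(a)$ has several points.

\section{The example of perturbed circular cones}\label{sec:example}

Let $\varphi\in\SS^{d-2}$ denote the longitude of $\theta\in\SS^{d-1}$. For a smooth function $G:\SS^{d-2}\to[0,1/4]$ with minimum $0$, consider
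\begin{equation}\label{eq:ThetaG}
\Theta=\{\theta:\theta_d<\tfrac12-G(\varphi)\},\qquad a=e_d .
\end{equation}
This is case E, with $\gamma=3/8$, and $\Pi(a)$ is a copy of the zero set of $G$. Theorem \ref{thm:smooth} gives the following orders.
\[
\begin{array}{c|c|c|c}
d&G&\Pi(a)&e^{\gamma t}\PP_x[\tau_C>t]\\ \hline
\geq3&0&\text{a sphere}&t^{(d-5)/2}\\
3&\varphi_1^2/4&\text{two points}&t^{-3/2}\\
3&\varphi_1^4/4&\text{two points}&t^{-5/4}\\
4&\varphi_1^2\varphi_2^2&\text{two crossing circles}&t^{-1}\log t
\end{array}
\]
The last line shows that \eqref{eq:GR} can fail even without corners. The third shows that the value $\alpha=3/2$, stated in \cite{GaRa14} for finite $\Pi(a)$, also requires the nearest points to be non-degenerate.

\section{Preliminary results}

The letters $c$ and $\epsilon$ denote positive constants that may change from line to line. We write $f_1\asymp f_2$ if $f_1/f_2$ stays between two positive constants. For regular variation, Karamata's theorem and Potter's bounds, see \cite{BGT}.

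\subsection{An integral for the non-exit probability}
Assume \ref{H1}. Let $u(r\theta)=r^{p_1}m_1(\theta)$ be the positive harmonic function in $C$ that vanishes on $\partial C$, where $m_1$ is the first Dirichlet eigenfunction of $\Theta$. For another cone $\Gamma$, the corresponding degree is written $p(\Gamma)$. Let $p^C$ be the transition density of driftless Brownian motion killed outside $C$.

A cone over a Lipschitz domain of the sphere is a uniform domain. We may thus use the following consequence of the results of Gyrya and Saloff-Coste.

\begin{lemma}[{\cite[Chapter 5]{GySC11}}]\label{lem:GSC}
The function $\tilde p(x,y)=p^C(1,x,y)/(u(x)u(y))$ has a positive continuous extension to $\close C\times\close C$, and $\tilde p(x,y)\leq c\,\tilde p(x,x)e^{-\epsilon|x-y|^2}$.
\end{lemma}

For $x\in C$ and $y\in\close C$, set
\begin{equation}\label{eq:hy}
h_y(x)=e^{-\sclr ax+(|x|^2+|y|^2)/2}u(x)\tilde p(x,y),\qquad f(y)=\tfrac12|y-a|^2-\gamma .
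\end{equation}
On $\close C$, the function $f$ is non-negative and vanishes exactly on $\Pi(a)\subset\{|y|\leq|a|\}$. The formula of \cite[Lemma 3]{GaRa14} reads
\begin{equation}\label{eq:integral}
\PP_x[\tau_C>t]=e^{-|x|^2/(2t)}\,t^{d/2}e^{-\gamma t}\int_C h_y(x)u(y)e^{-tf(y)}\dd y .
\end{equation}
It needs no smoothness. Indeed, a Brownian bridge from $x$ to $ty$ of duration $t$ can be written $(1-s/t)(x+B^0_\sigma+\sigma y)$, with $\sigma=st/(t-s)$ and $B^0$ a standard Brownian motion. Its probability of staying in $C$ is therefore independent of $t$, and conditioning on $B_t=ty$ gives \eqref{eq:integral}. Since $h_y(x)u(y)\leq ce^{\sclr xy}$, the part of the integral where $|y|\geq|a|+1$ is exponentially small.

In cases E and F, put $a_*=\max_{\close\Theta}\sclr a\theta\in[0,|a|)$ and
\[
D(\theta)=a_*-\sclr a\theta,\qquad W(s)=\int_\Theta m_1(\theta)e^{-sD(\theta)}\dd\theta .
\]

\begin{lemma}\label{lem:angular}
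Suppose that $W$ is comparable to a regularly varying function of index $-\sigma$. Then
\[
e^{\gamma t}\PP_x[\tau_C>t]\asymp
\begin{cases}t^{(d-1)/2}W(t)&\text{in case E},\\
t^{-p_1/2}W(\sqrt t)&\text{in case F, if }\sigma<p_1+d.\end{cases}
\]
\end{lemma}

\begin{proof}
We have $f(r\theta)=(r-a_*)^2/2+rD(\theta)$, so the left side is comparable to
\[
t^{d/2}\int_0^{|a|+1}r^{p_1+d-1}e^{-t(r-a_*)^2/2}W(tr)\dd r .
\]
In case E, $a_*>0$ and $W(tr)\asymp W(t)$ for $r$ near $a_*$. In case F, $a_*=0$; substitute $r=\varrho/\sqrt t$ and apply Potter's bounds.
\end{proof}

\subsection{Subanalytic functions}
From now on, \emph{subanalytic} means globally subanalytic. We use the standard properties of this class \cite{vdD98,vdDM96}: stability under first-order definitions, cell decomposition, triangulation, Whitney stratification, curve selection, and continuous extension from closed sets. We also use the inequality of {\L}ojasiewicz: if $f_1,f_2$ are continuous and subanalytic on a compact set and $f_1=0$ wherever $f_2=0$, then $|f_1|\leq c|f_2|^\epsilon$. In particular, such functions are H\"older continuous.

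Let $V=S\times(0,1)^k$, with $S$ bounded, open and subanalytic. A \emph{unit} is a subanalytic function that extends continuously and without zeros to $\close V$. A function is \emph{prepared} if it is zero, or a unit times a monomial with rational exponents in the last $k$ variables. A bounded prepared function has non-negative exponents, so it extends continuously to $\close V$.

\begin{lemma}[Cluckers and Miller {\cite[Theorem 1.5]{ClMi13}}]\label{lem:rect}
Let finitely many subanalytic functions be given on a subanalytic set $X\subset\RR^n$. Then $X$ has a finite partition such that each piece is the image of a set $V$ as above under a subanalytic analytic isomorphism, and the given functions become prepared on $V$. For pieces of dimension $n$, the Jacobian is prepared too.
\end{lemma}

\subsection{Strategy of the proof}
A \emph{weight} on a subanalytic set $X$ is a finite product
\[
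w=E(\psi)\prod_l g_l^{\,\mu_l(\psi)} .
\]
Here the $g_l$ are positive subanalytic functions, $\psi$ is a subanalytic map from $X$ to a compact subanalytic set $Q$, the function $E$ is positive and continuous on $Q$, and the $\mu_l$ are H\"older on $Q$. The weight is \emph{tame} if the $\mu_l$ are also subanalytic. These properties can be checked on each piece of a finite subanalytic partition, because $\psi$ can record the piece.

\begin{proposition}\label{prop:weight}
Under \ref{H1} and \ref{H2}, $m_1$ is a weight on $\Theta$. Under \ref{H3} it is tame.
\end{proposition}

A \emph{scale} is a function $t^{\beta_0}\prod_{k=1}^m(\log_{[k]}t)^{\beta_k}$. Of two distinct scales, one is negligible with respect to the other. By Karamata's theorem, a divergent primitive of a scale is equivalent to a multiple of a scale.

\begin{proposition}\label{prop:laplace}
Let $w$ be a weight on $X\subset\RR^n$ and let $T:X\to(0,\infty)$ be subanalytic. Assume that, for every $R$, the set $\{T\leq R\}$ is bounded, $w$ is bounded on it, and $\{T>R\}$ has positive measure. Then there are $\beta_0\in\RR$, a positive function $\rho$ and probability measures $\nu_t$ on $Q$ such that, as $t\to\infty$,
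\begin{equation}\label{eq:star}
\int_X\phi\Big(\psi,\frac Tt\Big)w=\rho(t)\left(\int_0^\infty\!\!\int_Q\phi(q,\lambda)\,\nu_t(\mathrm dq)\,\lambda^{\beta_0-1}\dd\lambda+o(1)\right)
\end{equation}
for every continuous $\phi$ with compact support in $Q\times(0,\infty)$. If $w$ is tame, then $\rho$ can be taken to be a multiple of a scale, and $\nu_t$ independent of $t$.
\end{proposition}

Dilating the second variable of $\phi$ in \eqref{eq:star} shows that $\rho$ is regularly varying of index $\beta_0$. We shall apply Proposition \ref{prop:laplace} with $w=u$ and $T=1/f$.

\section{Precise statements and proofs}

\subsection{The asymptotic formula}

\begin{theorem}\label{thm:main}
Assume \ref{H1} and \ref{H2}, and let $a\in\RR^d$. There are $\alpha\in\RR$, a slowly varying function $\ell$ and probability measures $\nu_t$ on $\Pi(a)$ such that, for all $x\in C$,
\[
\PP_x[\tau_C>t]=\Big(\int h_y(x)\,\nu_t(\mathrm dy)\Big)t^{-\alpha}\ell(t)e^{-\gamma t}(1+o(1)),
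\]
and $e^{\gamma t}\PP_x[\tau_C>t]$ is regularly varying of index $-\alpha$. Under \ref{H3}, formula \eqref{eq:main} holds with $h=\int h_y\,\nu(\mathrm dy)$, for a probability measure $\nu$ on $\Pi(a)$.
\end{theorem}

\begin{proof}
Let $X=\{y\in C:|y|<|a|+1,\ y\neq a\}$. By Proposition \ref{prop:weight}, $u$ is a bounded weight on $X$, tame under \ref{H3}. Include $y$ among the components of $\psi$, and apply Proposition \ref{prop:laplace} with $T=1/f$. The set $\{T>t\}$ lies in a spherical shell of volume $O(t^{-1/2})$, so $\beta_0<0$.

By Potter's bounds, if $k\in\mathbb Z$ and both $t$ and $2^kt$ exceed some $t_0$, then
\[
\int_{\{2^kt\leq T\leq2^{k+1}t\}}u\leq c\rho(t)\max(2^{k\beta_0/2},2^{2k\beta_0}).
\]
On $\{T\leq2t_0\}$ the factor $e^{-tf}$ is exponentially small. Hence \eqref{eq:star} extends to the test function $h_y(x)e^{-b/\lambda}$, for any $b>0$:
\[
\int_Xh_y(x)u(y)e^{-btf(y)}\dd y=\rho(t)\Big(b^{\beta_0}\Gamma(-\beta_0)\int h_y(x)\dd\nu_t+o(1)\Big).
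\]
The last integral stays between two positive constants, by Lemma \ref{lem:GSC}. Together with \eqref{eq:integral}, this gives regular variation and both formulas, with $t^{-\alpha}\ell(t)=\Gamma(-\beta_0)t^{d/2}\rho(t)$.

Finally, the left side of \eqref{eq:star} is eventually zero if $\phi$ vanishes for $y$ near $\Pi(a)$. So the $y$-marginal of $\nu_t$ concentrates near $\Pi(a)$, and we may replace it by its image under a nearest-point map onto $\Pi(a)$.
\end{proof}

\subsection{The harmonic function}
Fix a Lipschitz bound, and let $\mathcal G$ be the set of functions $g$ on $\RR^{d-1}$ that obey it and satisfy $g(0)=0$. This set is compact for the norm $\|g\|=\sup|g(z)|/(1+|z|^2)$. Let $\Omega_g$ be the region above the graph of $g$.

We recall three facts from \cite{JeKe82} about positive harmonic functions in $\Omega_g$ that vanish on the boundary within a ball centered on it. In a proportionally smaller ball, such a function is at most a constant times its value at an interior reference point (Carleson's estimate), and it is H\"older up to the boundary. The quotient of two such functions is positive and H\"older up to the boundary there (boundary Harnack principle). The estimates are scale invariant and uniform in $g$. They imply that $\Omega_g$ carries a unique positive harmonic function $u_g$ with zero boundary values and $u_g(e_d)=1$. Put
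\[
N(g)=\partial_du_g(e_d).
\]
This function is H\"older on $\mathcal G$, by Lemma \ref{lem:holder} below. If $\Omega_g$ is a cone, then $N(g)=p(\Omega_g)$.

For $y=(y',y_d)\in\Omega_g$, let
\[
\bar y=(y',g(y')),\qquad r=y_d-g(y'),\qquad g_{y,s}(z)=\frac{g(y'+sz)-g(y')}s .
\]
By uniqueness, $s\,\partial_s\log u_g(\bar y+se_d)=N(g_{y,s})$. Therefore
\begin{equation}\label{eq:logu}
u_g(y)=u_g(\bar y+e_d)\exp\Big(-\int_r^1N(g_{y,s})\frac{\mathrm ds}s\Big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
Away from $\partial\Theta$ we can take $E=m_1$. It remains to treat the part $X$ of $\Theta$ lying in a small ball around some $\zeta\in\partial\Theta$. In coordinates centered at $\zeta$, the cone coincides locally with $\Omega_g$ for a subanalytic $g\in\mathcal G$. The functions $u/u_g$ and $u_g(\bar y+e_d)$ are positive and continuous on $\close X$, so only the integral in \eqref{eq:logu} needs attention.

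\emph{Step 1: cutting the range of $s$.} By \ref{H2}, some non-zero analytic function $F$ vanishes on $\partial C$ near $\zeta$. Let $K$ be its order at $\zeta$. For $1\leq l\leq K$, let $F_l$ be the homogeneous term of degree $l$ in its Taylor series at $\bar y$, and let $A_l$ be the Euclidean norm of the coefficients of $F_l$. If the ball is small, then $A_K\geq\epsilon$ and $r<1$ on $X$.

Partition $X$ so that, on each piece, every $A_l$ is either zero or positive, and the functions $1$, $r$ and $(A_k/A_l)^{1/(l-k)}$ (for $k<l$ and $A_kA_l>0$) are in a fixed order. List those lying between $r$ and $1$ as $1=r_0>r_1>\dots>r_J=r$. For each $j$, a single index $k$ then maximizes $A_ks^k$ for all $y$ in the piece and all $s\in[r_{j+1},r_j]$.

By Lemma \ref{lem:rect}, we may assume that the piece is parametrized by $\xi\in V=S\times(0,1)^{k'}$, and that $y$, $\bar y$, the $r_j$, the $A_l$ and the coefficients of the $F_l$ are prepared. After triangulating $\close S$, we may also assume that $S$ is a relatively open simplex.

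\emph{Step 2: continuity of the rescaled graphs.} Fix $j$ and the corresponding $k$, and let $q=r_{j+1}/r_j$. On
\[
Y=\{(\xi,v_1,v_2)\in V\times(0,\infty)^2:v_1v_2=q(\xi)\},
\]
put $s=v_1r_j=r_{j+1}/v_2$. We claim that $g_{y,s}$ extends to a continuous map $\close Y\to\mathcal G$.

Consider the polynomial
\[
P=\sum_{l=1}^K\frac{s^lF_l}{s^kA_k}
=\sum_{l\geq k}v_1^{l-k}\,\frac{r_j^{l-k}F_l}{A_k}+\sum_{l<k}v_2^{k-l}\,\frac{r_{j+1}^{l-k}F_l}{A_k}.
\]
The fractions on the right have prepared coefficients, which are bounded by the choice of $k$. So $P$ extends continuously to $\close Y$. It is never the zero polynomial, since its term of degree $k$ has norm $1$. Taylor's formula and $A_K\geq\epsilon$ give
\[
F(\bar y+sz)/(s^kA_k)=P(z)+O(s)
\]
as $s\to0$, uniformly for bounded $z,v_1,v_2$.

Take a point of $\close Y$. If $s>0$ there, then $g_{y,s}$ clearly has a limit. If $s=0$, every cluster value of $g_{y,s}$ has its graph in the zero set of the limit of $P$. Only finitely many continuous functions have this property. Indeed, there are finitely many connected open sets with dense union in $\RR^{d-1}$, over each of which the zero set is a finite union of disjoint continuous graphs.

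The set of cluster values is also connected. To see this, divide $v_2$ by the unit of $q$. The trace on $Y$ of a small box around our point is then convex in the coordinates formed by those of $S$ and the logarithms of all the others. So the cluster set is a decreasing intersection of compact connected subsets of $\mathcal G$. It is thus a single point, which proves the claim.

The distance between the values of the extended map at two points is a continuous subanalytic function that vanishes on the diagonal. By the {\L}ojasiewicz inequality, the map is H\"older on $\close Y\cap\{v_1,v_2\leq1\}$. So is its composition $\tilde N(\xi,v_1,v_2)$ with $N$.

\emph{Step 3: integration.} The function $\mu(\xi)=\tilde N(\xi,\sqrt q,\sqrt q)$ is H\"older on $\close V$, and
\[
\int_{r_{j+1}}^{r_j}N(g_{y,s})\frac{\mathrm ds}s=\mu\log\frac1q+\int_{\sqrt q}^1\Big(\tilde N\big(\xi,v,\tfrac qv\big)+\tilde N\big(\xi,\tfrac qv,v\big)-2\mu\Big)\frac{\mathrm dv}v .
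\]
The bracket is $O(v^\epsilon)$, so the last integral is continuous on $\close V$ by dominated convergence. The interval $[r_{j+1},r_j]$ thus contributes to \eqref{eq:logu} the factor $q^\mu$, times a positive continuous function on $\close V$. Hence $m_1$ is a weight, with $\psi=\xi$.

\emph{Step 4: tameness.} Let $Z=\{\xi\in\close V:q=0\}$. If $Z$ is empty, $q^\mu$ can be absorbed in $E$. If $\xi_n\in V$ tends to $\xi\in Z$, then $(\xi_n,\lambda\sqrt{q(\xi_n)},\sqrt{q(\xi_n)}/\lambda)\to(\xi,0,0)$ for every $\lambda>0$. The graph attached to $(\xi,0,0)$ is therefore invariant under dilations. It bounds a limit cone $\Gamma_\xi$, and $\mu(\xi)=p(\Gamma_\xi)$. The family $(\Gamma_\xi)_{\xi\in Z}$ is subanalytic.

A wedge of opening $\omega$ has degree $\pi/\omega$. Moreover, for a fixed limit cone $\Gamma$, the map $A\mapsto p(A\Gamma)$ is analytic on $GL_d(\RR)$. Indeed, pulling back by $\theta\mapsto A\theta/|A\theta|$ gives an eigenvalue problem on the fixed space $H^1_0(\Gamma\cap\SS^{d-1})$, whose coefficients are analytic in $A$ and whose first eigenvalue is simple and isolated \cite[Chapter VII]{Kato}.

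Now assume \ref{H3}. We may take $\mathcal A=\{A:\|A\|,\|A^{-1}\|\leq c\}$. The $\Gamma_i$ that are needed are linear images of some $\Gamma_\xi$, hence subanalytic. It follows that $\mu$ is subanalytic on $Z$. Let $\tilde\mu$ be a continuous subanalytic extension of $\mu|_Z$ to $\close V$. By H\"older continuity and the {\L}ojasiewicz inequality, $|\mu-\tilde\mu|\leq cq^\epsilon$. So $q^{\mu-\tilde\mu}$ is positive and continuous on $\close V$, and we may replace $\mu$ by $\tilde\mu$.
\end{proof}

It remains to prove the stability estimate used above.

\begin{lemma}\label{lem:holder}
We have $|N(g)-N(g')|\leq c\|g-g'\|^\epsilon$ on $\mathcal G$.
\end{lemma}

\begin{proof}
Passing through $\max(g,g')$, we may assume that $g\leq g'$ and that $\delta=\|g-g'\|$ is small. For large $R$, let $v$ be harmonic in $\Omega_{g'}\cap B(0,R)$, with boundary values $0$ on the graph and $u_g$ elsewhere. Within this ball, the two graphs are at most $2\delta R^2$ apart. The Harnack, Carleson and H\"older estimates give $u_g\leq cR^c\delta^\epsilon$ on the upper one, so $0\leq u_g-v\leq cR^c\delta^\epsilon$. By the boundary Harnack principle, $v=v(e_d)(1+O(R^{-\epsilon}))u_{g'}$ on a fixed ball around $e_d$. Hence $u_g-u_{g'}=O(R^c\delta^\epsilon+R^{-\epsilon})$ on that ball. Take for $R$ a small negative power of $\delta$ and use the interior gradient estimate.
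\end{proof}

\subsection{Integrals with variable exponents}

\begin{proof}[Proof of Proposition \ref{prop:laplace}]
Call \emph{rank} the dimension of the affine hull of the set of limit values of $\mu=(\mu_l)$ as $T\to\infty$. In the tame case we argue by induction on $n$ and, for fixed $n$, on the rank.

\emph{Step 1: reduction to a model.} The conclusion passes to finite disjoint unions: keep the terms of largest index, or of largest scale in the tame case. It is also preserved when $w$ or $T$ is multiplied by a positive continuous function of $\psi$, when $w$ is multiplied by a power of $T$, and when $\psi$ is composed with a continuous map.

Apply Lemma \ref{lem:rect} on $\{T>1\}$ to $T$, the $g_l$ and the components of $\psi$. Discard the null pieces and those on which $T$ is bounded. On a remaining piece, let $z_1,\dots,z_j$ be the variables occurring in the monomial of $T$, and collect all other variables in $s$. After replacing the $z_i$ by powers of themselves, we are reduced to
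\[
V=(0,1)^j\times S,\qquad T=\frac1{z_1\cdots z_j},\qquad w=v\prod_{i=1}^jz_i^{b_i-1},\qquad v=\prod_ls_l^{c_l-1},
\]
with $\psi$ the identity and $Q=\close V$. Here $S$ is bounded and open, the $s_l$ are the remaining monomial variables, and the Jacobian is included in $w$. The $b_i$ and $c_l$ are affine functions of $\mu$. They are H\"older on $\close V$, and subanalytic in the tame case.

The function $T$ stays bounded as $s_l\to0$. On $\{T\leq R\}$, the original weight is bounded and the Jacobian is integrable. Therefore, on the face $\{s_l=0\}$, the exponent of $s_l$ is non-negative in the former and greater than $-1$ in the latter. So $c_l>0$ on that compact face. Replacing $s_l$ by a power, we arrange that $c_l\geq2$ there. Then $v$ is H\"older on $\close V$.

Multiplying $w$ by a power of $T$, we also arrange that
\[
\min_i\ \min_{\{z_i=0\}}b_i=0 .
\]
In particular every $z_i^{b_i}$ is bounded. For the rest of the proof, $\epsilon$ is a fixed H\"older exponent of $v$ and the $b_i$.

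Put $\xi_i=-\log z_i$. For $\phi$ continuous on $\close V$, define
\[
M_i(L;\phi)=\int_S\int_{\Delta_i(L)}\phi\,v\,e^{-\sclr b\xi}\dd\xi\dd s,
\]
where $\Delta_i(L)=\{\xi\geq0:\sum_l\xi_l=L,\ \xi_i=\max_l\xi_l\}$ and $\mathrm d\xi$ is Lebesgue measure in all coordinates but one. For $\chi$ continuous with compact support in $(0,\infty)$,
\begin{equation}\label{eq:slices}
\int_V\phi\,\chi(T/t)\,w=\sum_i\int_\RR\chi(e^\eta)M_i(\log t+\eta;\phi)\dd\eta .
\end{equation}
If $b_i$ has no zero on $\{z_i=0\}$, then $M_i$ is exponentially small. Otherwise, say for $i=1$, write $M(L;\phi)=M_1(L;\phi)$ and $M(L)=M(L;1)$. We shall prove:
\begin{enumerate}[label=(\alph*)]
\item $M(L)\geq L^{-K}$ for some $K>0$ and all large $L$;
\item $M(L+\eta;\phi)=M(L;\phi)+o(M(L))$, locally uniformly in $\eta$;
\item in the tame case, $M(L;\cdot)$ divided by a suitable scale converges weakly to a non-zero finite measure.
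\end{enumerate}
By \eqref{eq:slices}, these statements give \eqref{eq:star} with $\beta_0=0$ for product test functions, and then for all test functions by uniform approximation.

\emph{Step 2: proof of} (a). Take a zero of $b_1$ on $\{z_1=0\}$. By curve selection and the {\L}ojasiewicz inequality, within distance $L^{-1/\epsilon}$ of it there is a ball of radius $L^{-c}$ whose double lies in $(0,1)^{j-1}\times S$. Restrict $(z_2,\dots,z_j,s)$ to this ball. Then $\xi_1=L-O(\log L)$ and $b_1\xi_1=O(1)$, and all other factors are at least a power of $L$.

\emph{Step 3: freezing the smallest variables, and proof of} (b). Fix $N>(j+K)/\epsilon$, and let $\sqrt R\leq L\leq R$ with $R$ large. Split $\Delta_1(L)$ according to the set $J=\{i:z_i<R^{-N}\}$, which contains $1$. Let $z^J$ be obtained from $z$ by setting the coordinates in $J$ to zero.

Evaluating $v$ and $b$ at $(z^J,s)$ instead of $(z,s)$ changes the bounded integrand by $O(R^{1-N\epsilon})$. It thus changes the integral by $O(R^{j-N\epsilon})=o(M(L))$. Doing the same in $\phi$ costs $o(M(L))$, by uniform continuity. From now on these functions are evaluated at $(z^J,s)$, so that $b_i\geq0$ for $i\in J$.

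For $i\in J$ write $\xi_i=N\log R+L'\omega_i$, where
\[
L'=L-|J|N\log R-\sum_{i\notin J}\xi_i=L-O(\log R).
\]
Then $\omega_i>0$, $\sum_J\omega_i=1$ and $\omega_1=\max_J\omega_i$. Set
\[
\Phi=\sum_{i\in J}\omega_ib_i,\qquad G_J=v\prod_{i\in J}R^{-Nb_i}\prod_{i\notin J}z_i^{b_i-1}.
\]
In the variables $(\omega,(z_i)_{i\notin J},s)$, the integrand is $(L')^{|J|-1}\phi\,e^{-L'\Phi}G_J$. The region $\Phi\geq R^{-1/4}$ contributes less than any power of $R$. On the complementary region, which we call $Y_J(R)$, replacing $L'$ by $L$ produces a factor $1+o(1)$. Hence, uniformly for $\sqrt R\leq L\leq R$,
\begin{equation}\label{eq:freeze}
M(L;\phi)=\sum_{J\ni1}L^{|J|-1}\int_{Y_J(R)}\phi\,e^{-L\Phi}G_J+o(M(L)).
\end{equation}
Applying this to $L$ and to $L+\eta$, with the same $R=2L$, proves (b).

\emph{Step 4: proof of} (c) \emph{when $b_1$ vanishes identically on $\{z_1=0\}$.} This includes the cases $n=1$ and rank zero. Since $z_1\leq e^{-L/j}$, we may freeze $z_1$ alone. For $j=1$, this shows that $M(L;\phi)$ converges to $\int_S\phi v$. For $j\geq2$ it gives
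\[
M(L;\phi)=\int_{\{T'\leq e^L\}}\phi\,w'+o(M(L)),
\]
where the integral is over the face $\{z_1=0\}$ and
\[
w'=v\prod_{i\geq2}z_i^{b_i-1},\qquad T'=\Big(z_2\cdots z_j\min_{i\geq2}z_i\Big)^{-1}.
\]
If $w'$ is integrable, (c) holds with the scale $1$. Otherwise, apply the proposition to $(w',T')$ in dimension $n-1$, obtaining $\rho'$ and $\nu'$. The integral of $w'$ over $\{T'\leq t\}$ diverges and is $O((\log t)^j)$. So the index of $\rho'$ is zero, and $\rho'(e^\eta)$ is a multiple of a scale in $\eta$. Integrating \eqref{eq:star} against $\mathrm dt/t$ gives
\[
\int_{\{T'\leq e^L\}}\phi\,w'=\Big(\int\phi\dd\nu'+o(1)\Big)\int^L\rho'(e^\eta)\dd\eta,
\]
and (c) follows.

\emph{Step 5: proof of} (c) \emph{in the remaining case.} Let $A=2(j+K+1)$. Regard $R$ as a variable, and let $X_J$ be the union of the sets $\{R\}\times Y_J(R)$ over large $R$. It is a subanalytic subset of $\RR^n$. Equip it with the function $T=R$, the map $\psi=(J,z^J,s,(1+R\Phi)^{-1})$ and the tame weight
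\[
w_J=R^{|J|-2}(1+R\Phi)^{-A}G_J .
\]
The boundedness assumptions hold. We discard the $J$ for which $Y_J(R)$ is eventually null; by (a) and \eqref{eq:freeze}, some $J$ remains.

The exponents of $w_J$ are affine functions of $\mu(z^J,s)$, which is a limit value of the original $\mu$. On $X_J$ we have $0\leq b_1\leq j\Phi\leq jR^{-1/4}$. Hence the new limit values all come from old ones satisfying the affine equation $b_1=0$, and by assumption not all old ones satisfy it. So the rank has decreased. By induction, \eqref{eq:star} holds on the disjoint union of the $X_J$, with a fixed measure and a multiple $\rho$ of a scale.

Choose a continuous $\chi\geq0$ supported in $[1,2]$, with $\int\chi(\lambda)\dd\lambda/\lambda=1$. Averaging \eqref{eq:freeze} against $\chi(R/L)\dd R/R$ gives
\[
M(L;\phi)+o(M(L))=\sum_J\int_{X_J}\phi\,\chi\Big(\frac RL\Big)\Big(\frac LR\Big)^{|J|-1}e^{-L\Phi}(1+R\Phi)^A\,w_J .
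\]
The factor in front of $w_J$ is a continuous, compactly supported function of $(\psi,R/L)$. Hence $M(L;\phi)/\rho(L)$ converges, first for $\phi=1$ and then for every $\phi$.

We must still show that $M(L)/\rho(L)$ does not tend to $0$. We have
\[
(1+R\Phi)^{-A}\leq c\int_1^\infty e^{-R\Phi/\sigma}\sigma^{-A-1}\dd\sigma,\qquad\int_{Y_J(R)}G_J=O((\log R)^j).
\]
Using \eqref{eq:freeze} with $L=R/\sigma$ for $\sigma\leq\sqrt R$, we get
\begin{equation}\label{eq:record}
R\sum_J\int_{Y_J(R)}w_J\leq c\int_1^{\sqrt R}\sigma^{j-A-2}M(R/\sigma)\dd\sigma+cR^{j-A/2}.
\end{equation}
The function $L^{K+1}M(L)$ is locally bounded and tends to infinity. So there are arbitrarily large $L_*$ at which it is at least half its supremum over $[1,L_*]$. For $R\in[L_*/2,L_*]$ we then have $M(R/\sigma)\leq c\,\sigma^{K+1}M(L_*)$, and the right side of \eqref{eq:record} is $O(M(L_*))$. Integrating over these $R$ against $\mathrm dR/R$ yields $\rho(L_*)\leq cM(L_*)$. This proves (c).
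\end{proof}

\subsection{Cones satisfying (H3)}

\begin{proof}[Proof of Proposition \ref{prop:H3}]
Let $\Gamma=\lim(C-y_n)/s_n$ be a limit cone. By homogeneity, we may assume that $y_n\in\partial\Theta$ and $y_n\to\zeta$.

Suppose that $C$ is curvilinear polyhedral. Cover $\partial\Theta$ by compact parts of finitely many straightening charts, and let $A^{-1}$ be the differential at $\zeta$ of one of them. Then $A$ lies in a fixed compact set, and $A^{-1}\partial\Gamma$ lies in finitely many translates of the hyperplanes of the chart. Being invariant under dilations, it lies in those through the origin. So the closure of $A^{-1}\Gamma$ is a union of chambers of a fixed arrangement, which leaves finitely many possibilities.

Now let $d\leq4$, and fix a finite Whitney stratification of $\partial\Theta$. The cone $\Gamma$ is invariant under translation along a vector $e$ as soon as, for each $R$, the distance from $e$ to the tangent hyperplanes of $\partial C$ tends to zero, uniformly almost everywhere in $B(y_n,Rs_n)$. This is true for $e=\zeta$. If $\zeta$ lies on a stratum of positive dimension, it is also true for a tangent vector to that stratum, by Whitney's condition (a). If $\zeta$ is a point stratum and $|y_n-\zeta|/s_n\to\infty$ along a subsequence, it is true for a limit of $(y_n-\zeta)/|y_n-\zeta|$, by condition (b). In both cases $\Gamma$ is invariant under a plane of translations, so it is a wedge.

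Otherwise $\Gamma$ is a translate of the tangent cone of $C$ at the point stratum $\zeta$. Being a cone, it equals this tangent cone, and there are finitely many point strata.
\end{proof}

\subsection{Real-analytic cones}
Suppose that $\Theta$ has a real-analytic boundary, as in \cite{GaRa14}, and that we are in case E or F. By resolution of singularities \cite[Chapter 7]{AGV},
\[
\int_{\partial\Theta}e^{-sD}\asymp s^{-\lambda}(\log s)^k ,
\]
where $\lambda\in\mathbb Q$ is the real log canonical threshold of $D|_{\partial\Theta}$ and $k+1$ is its multiplicity. If $D$ vanishes on a whole component of $\partial\Theta$, then $\lambda=k=0$. Since $D|_{\partial\Theta}$ vanishes at least quadratically at its zeros, $\lambda\leq(d-2)/2$.

\begin{theorem}\label{thm:smooth}
In this setting, $\PP_x[\tau_C>t]=\kappa h(x)t^{-\alpha}(\log t)^ke^{-\gamma t}(1+o(1))$, with
\[
\alpha=\lambda+\frac{5-d}2\quad\text{in case E},\qquad\alpha=\frac{p_1+\lambda}2+1\quad\text{in case F}.
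\]
\end{theorem}

\begin{proof}
Since $a_*<|a|$, the spherical gradient of $D$ is non-zero at the zeros of $D$ in $\close\Theta$. These zeros therefore lie on $\partial\Theta$, and the gradient there is an inner normal. In normal coordinates $(\theta_0,n)$ near them, $D-D(\theta_0)\asymp n$, while $m_1\asymp n$ by Hopf's lemma. Hence
\begin{equation}\label{eq:Wsmooth}
W(s)\asymp s^{-2}\int_{\partial\Theta}e^{-sD}.
\end{equation}
As $2+\lambda<p_1+d$, Lemma \ref{lem:angular} identifies the exponents in Theorem \ref{thm:main}.
\end{proof}

\subsection{Every product of iterated logarithms occurs}
In the next two constructions, $C$ is the intersection of a cone $\Omega$, Lipschitz near a point $\zeta\in\partial\Omega$, with a narrow circular cone around $\zeta$. Let $v$ be positive and harmonic in $\Omega$ near $\zeta$, and zero on $\partial\Omega$. If the circular cone is narrow enough, then
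\begin{equation}\label{eq:compare}
u\leq cv\ \text{ on }C\cap\{|y|=|\zeta|\},\qquad u\asymp v\ \text{ close to }\zeta .
\end{equation}
Both estimates follow from the boundary Harnack principle. For the first, extend $u$ by zero. It is then subharmonic, and so it is dominated near $\zeta$ by a harmonic function in $\Omega$ that vanishes on $\partial\Omega$.

\begin{theorem}\label{thm:all}
For any $m\geq1$ and $\beta_1,\dots,\beta_m\in\RR$, there are a curvilinear polyhedral cone satisfying \ref{H1}--\ref{H3} and a drift in case F for which \eqref{eq:main} holds with these $\beta_k$.
\end{theorem}

\begin{proof}
Put $b_0=2$. Choose an integer $n\geq1$ so large that the numbers $b_k$ defined by
\[
\beta_k=n-1-\frac{b_k+3}2\quad(1\leq k<m),\qquad\beta_m=n-1-\frac{b_m+2}2
\]
exceed $1$. As coordinates we take $w\in\RR$, then $z_k=r_ke^{i\theta_k}\in\CC$ and $\eta_k\in\RR$ for $0\leq k\leq m$, and $\sigma_k\in\RR^n$ for $0\leq k<m$. For $k<m$, put
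\[
H_k=\prod_{i=1}^n(\sigma_{k,i}/\eta_k)^2,\qquad\nu_k=b_k+(r_{k+1}/\eta_{k+1})^2+H_{k+1},
\]
and let $H_m=0$, $\nu_m=b_m$. Let $\zeta$ be the point where all $\eta_k=1$ and the other coordinates vanish. Near its ray, define
\[
\Omega=\{w>\eta_0H_0,\ |\theta_k|<\pi/(2\nu_k)\text{ for all }k\}.
\]
The faces of $\Omega$ are analytic, with independent normals at $\zeta$. In a chart of the sphere that straightens them, a small cap around $\zeta/|\zeta|$ is convex and transversal to all their intersections. So $C$ is connected, Lipschitz and curvilinear polyhedral. Define $a$ by $\sclr ay=-w-\operatorname{Re}z_0$. This is case F, and $D\asymp U_*+H_0+r_0$, where $U_*=w-\eta_0H_0$.

Let
\[
U_k=r_k^{\nu_k}\cos(\nu_k\theta_k),\qquad U=U_*\prod_kU_k,\qquad\delta=\min\big(U_*,\min_kr_k\cos(\nu_k\theta_k)\big).
\]
For fixed $\nu_k$, the function $U_k$ is harmonic in $z_k$. Its first two derivatives in $\nu_k$ are $o(U_k/\delta)$ as $y\to\zeta$. The only factors of $U$ that share a variable are $U_{k-1}$ and $U_k$, and
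\[
\sclr{\nabla\log U_{k-1}}{\nabla\log U_k}=2\nu_k\eta_k^{-2}\,\partial_{\nu_{k-1}}\log U_{k-1}=o(1/\delta).
\]
Also $|\nabla_{z_k}\log U_k|=\nu_k/(r_k\cos(\nu_k\theta_k))$ and $\partial_w\log U=1/U_*$. Near $\zeta$ we thus have, for some $K$,
\[
|\Delta U|\leq cU/\delta,\qquad|\nabla\log U|\geq1/(2\delta),\qquad U\geq\delta^K .
\]
With $\epsilon=1/(2K)$, the last term in
\[
\Delta(U\pm U^{1+\epsilon})=(1\pm(1+\epsilon)U^\epsilon)\Delta U\pm\epsilon(1+\epsilon)U^{1+\epsilon}|\nabla\log U|^2
\]
dominates near $\zeta$. So $U+U^{1+\epsilon}$ is subharmonic and $U-U^{1+\epsilon}$ is superharmonic. Let $v$ solve the Dirichlet problem with data $U$ in the part of $\Omega$ inside a small ball around $\zeta$. The maximum principle gives $v\asymp U$, so \eqref{eq:compare} holds with $U$ in place of $v$.

Over a small neighborhood of the origin, $\int e^{-sH_k}\dd\sigma_k\asymp s^{-1/2}(\log s)^{n-1}$ for $k<m$. For $k\geq1$, let $J_k(s)$ be the integral of $e^{-s(r_k^2+H_k)}\prod_{l\geq k}U_l$ over small $(z_l,\sigma_l)_{l\geq k}$. Since $r_k^{\nu_k}=r_k^{b_k}e^{-(\nu_k-b_k)\log(1/r_k)}$, downward induction and Karamata's theorem give
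\[
J_m(s)\asymp s^{-(b_m+2)/2},\qquad J_k(s)\asymp s^{-(b_k+3)/2}(\log s)^{n-1}J_{k+1}(\log s).
\]
Finally, the variables $U_*$, $\sigma_0$ and $z_0$ give
\[
W(s)\asymp s^{-2}\cdot s^{-1/2}(\log s)^{n-1}\cdot s^{-4}J_1(\log s)\asymp s^{-13/2}\prod_{k=1}^m(\log_{[k]}s)^{\beta_k}.
\]
As $d>13/2$, Lemma \ref{lem:angular} and Theorem \ref{thm:main} complete the proof.
\end{proof}

\subsection{The assumptions cannot be dropped}

\begin{theorem}\label{thm:noH3}
There are a cone in $\RR^{18}$ satisfying \ref{H1} and \ref{H2}, and a drift in case F, such that
\[
e^{\gamma t}\PP_x[\tau_C>t]\asymp t^{-\alpha}(\log t)^{-23/24}\,\frac{\exp(c_0\sqrt{\log\log t})}{\sqrt{\log\log t}},\qquad c_0=\tfrac29\sqrt{\log2}.
\]
\end{theorem}

\begin{proof}
\emph{A family of cones.} For $\nu$ near $3/2$ and small $\delta\geq0$, let
\[
\Gamma(\nu,\delta)=\{(z,w)\in\CC\times(0,\infty):|\arg z|<\pi/(2\nu),\ |z|>\delta w\}.
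\]
Its degree $p$ equals $\nu+1$ for $\delta=0$, and is continuous by Lemma \ref{lem:holder}. Separating variables leads to Legendre's equation in the colatitude $\vartheta\in(\arctan\delta,\pi/2)$, with solutions
\[
f_\mu(\vartheta)=\sin^\mu\vartheta\;{}_2F_1\Big(\frac{\mu-p}2,\frac{\mu+p+1}2;\mu+1;\sin^2\vartheta\Big),\qquad\mu=\pm\nu .
\]
The Dirichlet conditions read $f_\nu(\pi/2)/f_{-\nu}(\pi/2)=\delta^{2\nu}(1+O(\delta^2))$. By Gauss's formula,
\[
f_\mu(\pi/2)=\frac{\sqrt\pi\,\Gamma(\mu+1)}{\Gamma\big(1+\frac{\mu+p}2\big)\Gamma\big(\frac{1+\mu-p}2\big)} .
\]
So the quotient has a simple zero at $p=\nu+1$, with positive derivative. Consequently, for a positive analytic function $k$,
\begin{equation}\label{eq:legendre}
p(\Gamma(\nu,\delta))=\nu+1+k(\nu)\delta^{2\nu}(1+O(\delta^2)).
\end{equation}

For small $\omega=(\xi,\sigma,\eta)\in\RR^4\times\RR\times\RR$, put $r=|\xi|^2$ and
\[
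2\nu_1=3+\sigma^2,\qquad2\nu_2=3-\sigma^2,\qquad2\nu_3=3+\sigma .
\]
Define $\delta_1,\delta_2$ by $k(\nu_1)\delta_1^{2\nu_1}=2r^{2\nu_1}$ and $k(\nu_2)\delta_2^{2\nu_2}=r^{2\nu_2}/2$. Each is $r$ times an analytic function of $\sigma$. Put $\delta_3=|\eta|$. Let $\Gamma_\omega\subset\RR^{11}$ be the product of the three cones $\Gamma(\nu_i,\delta_i)$ and of the planar sector of degree $2-\sigma/2-2r^3+r^4$ bisected by the positive real axis. Degrees add under products. With $v=\log(2r^{\sigma^2})$, formula \eqref{eq:legendre} gives
\begin{equation}\label{eq:Phi}
\Phi(\omega):=p(\Gamma_\omega)-\tfrac{19}2\asymp r^3(\cosh v-1)+r^4+|\eta|^{3+\sigma}.
\end{equation}

\emph{The cone $C$.} Let $e\in\RR^{11}$ be the normalized sum of the unit vectors of the four real axes and the three $w$-axes. On $\Gamma_\omega$ we have $\sclr ez\asymp|z|$, and each defining function increases along $e$ at a rate bounded below. So $\Gamma_\omega$ is the region above a graph $G(\omega,z')$ in the direction $e$. The function $G$ is uniformly Lipschitz in $z'$, and $|G(\omega,z')-G(\omega',z')|\leq c|\omega-\omega'||z'|$.

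Let $\Omega$ be the cone generated by $\{(z,\omega,1):z\in\Gamma_\omega\}$, and let $\zeta=(0,0,1)$. Let $C$ be generated by the part where $|(z,\omega)|<\varrho_0$. For small $\varrho_0$, this part is star-shaped with respect to a ball around $(\varrho_0e/2,0)$, hence Lipschitz. It is also semianalytic. The drift $a=(-e,0,0)$ is in case F, and $D\asymp|z|$.

Write $\Omega$ as $\Omega_g$ near $\zeta$. When $\bar y=(0,\omega,1)$, we have $\|g_{y,s}-G(\omega,\cdot)\|=O(s)$, so $N(g_{y,s})=p(\Gamma_\omega)+O(s^\epsilon)$. By \eqref{eq:logu} and the Carleson and Harnack estimates, $u_g(z,\omega,1)\leq c|z|^{p(\Gamma_\omega)}$, and the reverse bound holds for $z$ in a fixed cone around $e$. By \eqref{eq:compare}, $W(s)$ is thus bounded above and below by multiples of
\[
s^{-41/2}\int e^{-L\Phi(\omega)}\dd\omega,\qquad L=\log s,
\]
the integral being taken over two small neighborhoods of $0$.

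\emph{The integral.} We use \eqref{eq:Phi}. Integration in $\eta$ gives $L^{-1/(3+\sigma)}$, and $\mathrm d\xi$ becomes a multiple of $r\dd r$. The region $r>L^{-1/5}$ is negligible. The regions $r<L^{-1/3}$ and $|v|>L^{-1/100}$ contribute $O(L^{-1/3-0.64})$ if $\varrho_0$ is small. In what remains, put $r=L^{-1/4}\varrho$. From $\sigma^2=(\log2-v)/\log(1/r)$ we get
\[
|\mathrm d\sigma|\asymp\frac{\mathrm dv}{\sqrt{\log L}},\qquad
L^{-1/(3+\sigma)}=L^{-1/3}\exp\Big(\pm c_0\sqrt{\log L}+O\Big(1+\frac{|\log\varrho|}{\sqrt{\log L}}\Big)\Big),
\]
where $\pm$ is the sign of $\sigma$. Integration in $v$ gives $O(L^{-1/8}\varrho^{-3/2})$, and this is the exact order for $\varrho\in[1,2]$. Finally $r\dd r=L^{-1/2}\varrho\dd\varrho$, and $\varrho^{-1/2\pm o(1)}e^{-\epsilon\varrho^4}$ is integrable. Since $1/8+1/2<0.64$, we obtain
\[
\int e^{-L\Phi}\dd\omega\asymp L^{-23/24}(\log L)^{-1/2}\exp(c_0\sqrt{\log L}).
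\]
For small $\varrho_0$ we have $p_1+18>41/2$, and Lemma \ref{lem:angular} applies.
\end{proof}

\begin{theorem}\label{thm:noH12}
In dimension $3$:
\begin{enumerate}[label={\rm(\roman*)}]
\item for some cone with $\partial\Theta$ of class $C^\infty$, some drift and some $x,x'\in C$, the ratio $\PP_x[\tau_C>t]/\PP_{x'}[\tau_C>t]$ has no limit;
\item for some semialgebraic cone with a cusp and some drift, $e^{\gamma t}\PP_x[\tau_C>t]$ decays faster than every power of $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We use \eqref{eq:ThetaG}, viewing $\varphi$ as an angle. Let $l_n=2^{-n^2}$ and $\delta_n=e^{-1/l_n}$. Let $\chi$ be smooth and non-decreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $j\in\{0,1\}$ and $|\varphi-j\pi|\leq1$, set
\[
G(\varphi)=\sum_{n\geq2,\ n\equiv j\ (\mathrm{mod}\ 2)}\delta_n\,\chi(|\varphi-j\pi|/l_n),
\]
and extend $G$ smoothly without further zeros. Then $\Pi(a)=\{y_0,y_1\}$, where $y_j$ has longitude $j\pi$.

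Take $t_n=\delta_n^{-2}$ and $r\in[1/4,3/4]$. The integral of $e^{-t_nrG}$ near $j\pi$ is of order $l_n$ if $j\equiv n$, and of the much larger order $l_{n-1}$ otherwise. The estimate leading to \eqref{eq:Wsmooth} is local and uses only smoothness. It shows that the normalized measure $ue^{-t_nf}\dd y$ concentrates alternately at $y_0$ and $y_1$. By \eqref{eq:integral}, both numbers $h_{y_j}(x)/h_{y_j}(x')$ are limit points of the ratio.

It remains to see that $h_{y_0}$ and $h_{y_1}$ are not proportional. By the series expansion of $p^C$ in \cite{BaSm97}, the function $e^{(|x|^2+|y|^2)/2}\tilde p(x,y)$ is invariant under $(x,y)\mapsto(x/\lambda,\lambda y)$. As $|y_0|=|y_1|$, proportionality would give $\tilde p(\cdot,\lambda y_1)=c\,\tilde p(\cdot,\lambda y_0)$, with one constant $c$ for all $\lambda>0$. At the point $\lambda y_0$, this contradicts Lemma \ref{lem:GSC} for large $\lambda$.

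(ii) Take $C=\{y:0<y_2<y_1,\ y_1|y_3|<y_2^2\}$ and $a=e_1$, so that $\gamma=0$. Fix $\delta>0$. Outside an event of probability $O(e^{-\epsilon\sqrt t})$, we have $|B^{(2)}_s|\leq\delta B^{(1)}_s$ for all $s\geq\sqrt t$. Survival then forces the driftless motion $(B^{(2)},B^{(3)})$ to stay in the sector $\{|y_3|<\delta y_2\}$ during $[\sqrt t,t]$. This sector has degree $p\geq\pi/(2\delta)$, and the probability of staying in it for a time $s$ from a point $z$ is $O(|z|^ps^{-p/2})$ \cite{BaSm97}. Hence $\PP_x[\tau_C>t]=O(t^{-p/4})$, and $\delta$ is arbitrary.
\end{proof}

\end{document}
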